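\documentclass{article}
\usepackage{a4wide}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Eag}{E_\mathrm{ag}}
\newcommand{\Tm}{T_\mathrm{m}}
\newcommand{\Js}{J_\mathrm{s}}
\newcommand{\Jc}{J_\mathrm{c}}
\newcommand{\Ms}{M_\mathrm{s}}
\newcommand{\Mg}{M_\mathrm{g}}
\newcommand{\me}{m_\mathrm{e}}
\newcommand{\aend}{a_\mathrm{e}}
\title{Exact remanence in $p>2$ spin glasses with multi-spin ferromagnetic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Langevin dynamics of the spherical $p$-spin glass with an
$r$-spin ferromagnetic coupling $J_0$, without any aging ansatz, and ask how
much magnetization can survive indefinitely after the best finite preparation.
For $r\geqslant p$ the answer at every temperature is zero below the replica
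symmetric spinodal and the replica symmetric value above it. For $r<p$ the
answer at zero temperature is $(J_0/J_*)^{1/(p-r)}$ throughout the glassy range,
with $J_*$ explicit, and this value is approached as $T\to0$. The glassy
ferromagnet therefore extends down to $J_0=0$, beyond the dynamic spinodal
predicted by the one-step aging ansatz.
\end{abstract}

\section{Introduction}

The spherical model with random $p$-body exchange, $p>2$, is the standard
soluble glass. Its statics need only one step of replica symmetry breaking
\cite{cs}, and its dynamics close on a correlation and a response function
\cite{chs,ck}. A ferromagnetic term makes it a model of competition between
glassiness and an ordered attractor. The two-body case was treated in
\cite{hsn} and the $r$-body case by Gillin and Sherrington \cite{gs}. They found
a replica symmetric (RS) ferromagnet for every $r$, and a glassy one only for
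$r<p$. Their dynamic spinodals, the lines at which these phases first appear,
rest on an aging ansatz with one effective temperature and no memory of early
times.

Later work has dealt with mixed interactions \cite{cl}, with the landscape of
the model \cite{rbbc}, and with the growth of a weak initial magnetization
\cite{bgj}. It has also cast doubt on the ansatz. Numerical solutions of mixed
models retain memory \cite{ffr,lsd}, and richer ans\"atze have been proposed
\cite{lclr}. Long-time results free of any ansatz include the analysis of the
regime without aging \cite{dgm,zamfir}, and Sellke's theorem that at $J_0=0$ the
energy tends to its threshold value as $T\to0$ \cite{sellke}. We know of none
which locates the dynamic boundary of ferromagnetism in this model.

In this paper we bound the long-time magnetization over all preparations, and
construct preparations which approach the bound. This shows that (i)~for
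$r\geqslant p$ the spinodal of \cite{gs} is exact at every temperature, whatever
aging or memory may occur, and (ii)~for $r<p$ it is not the boundary: at low
enough temperature any $J_0>0$ sustains a glassy ferromagnet, whose
magnetization we find exactly at $T=0$. We borrow from \cite{sellke} the idea of
combining the homogeneity of the Hamiltonian with an algorithmic bound on the
energy \cite{subag,hs}. The new ingredients are a version of that bound for time
averages, which is sharp at non-zero temperature, and its use to trap the
magnetization.

\section{The model}

On the sphere $\sum_i\phi_i^2=N$ we take
\begin{gather}
\mathcal H=H(\phi)-\frac{NJ_0}{r}M^r,\qquad M=\frac1N\sum_i\phi_i\,,
\end{gather}
with integers $p\geqslant3$ and $r\geqslant1$. Here $H$ is a centred Gaussian
function with covariance $N\xi(\phi\cdot\phi'/N)$, where $\xi(c)=J^2c^p/2$. To
leading order in $N$ this is the Hamiltonian of \cite{gs}. We measure $T$, $J_0$
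and fields in units of $J\sqrt{p(p-1)/2}$, so that
\begin{gather}
\xi''(c)=c^{p-2},\qquad \xi'(c)=c^{p-1}/(p-1)\,.
\end{gather}
The dynamics is the diffusion on the sphere with generator
$T\Delta-\nabla\mathcal H\cdot\nabla$, which is gradient flow at $T=0$. The limit
$N\to\infty$ is taken before $t\to\infty$.

A \emph{history} starts either from $\phi_i=1$, or from the uniform measure
tilted by a uniform field to give some $M(0)\in[0,1)$. It passes through
finitely many stages of finite duration, each with its own non-negative
temperature, coupling and applied uniform field. It then remains for ever at
$(T,J_0)$ with no applied field. We define
\begin{gather}
M^+=\sup_{\text{histories}}\ \limsup_{t\to\infty}M(t),\qquad
M^-=\sup_{\text{histories}}\ \liminf_{t\to\infty}M(t)\,.
\end{gather}
When these agree, their common value is the remanent magnetization. The dynamic
boundary of ferromagnetism is the line at which it becomes non-zero.

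\section{Replica theory}

We need only the RS solutions in a field $h$ \cite{cs,gs}. Parametrized by the
susceptibility $\chi$, their overlap $q$ and magnetization $m$ satisfy
\begin{gather}
q=1-T\chi,\qquad m^2=q-\chi^2\xi'(q),\qquad h=m/\chi\,.
\label{RS}
\end{gather}
Put $a=\chi\sqrt{\xi''(q)}$. We call a solution \emph{stable} if it meets the
Almeida--Thouless condition $a\leqslant1$. Equations (\ref{RS}) give
\begin{gather}
m^2=q\,w(a),\quad h=j(a)\,m^{p-1},\qquad
w(a)=1-\frac{a^2}{p-1},\quad j(a)=\frac{1}{a\,w(a)^{(p-2)/2}}\,.
\end{gather}
On $(0,1]$ the function $j$ falls strictly from infinity to
\begin{gather}
J_*=j(1)=\left(\frac{p-1}{p-2}\right)^{(p-2)/2}.
\end{gather}

For $T>0$, $a$ rises with $\chi$ until $q=(p-2)/p$ and then falls. Its maximum is
$\Tm/T$, where $\Tm=\frac2p(\frac{p-2}{p})^{(p-2)/2}$. For $T=0$, $a=\chi$. The
\emph{principal branch} runs from $\chi=0$ until $a$ first reaches
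$\aend=\min(1,\Tm/T)$. Along it $m$ falls strictly from $1$ to a value $\me$.

For $0<T<\Tm$ the other stable solutions have $q\leqslant q_-$, the smaller root
of $a=1$. On them $dm^2/d\chi=-T(1-a^2)-2\chi\xi'(q)<0$, so
$m\leqslant m_-=\sqrt{q_-w(1)}<\me$. Hence no stable solution has its
magnetization in the \emph{gap} $(m_-,\me)$. At $T=0$ the gap is
$(0,\sqrt{w(1)})$, and its ends are continuous as $T\to0$.

We extend the equation of state below the principal branch by freezing $a$:
\begin{gather}
h_T(M)=j(a)M^{p-1},\qquad
a=\begin{cases}\text{its principal value at }m=M,&\me\leqslant M<1,\\
\aend,&0\leqslant M\leqslant\me.\end{cases}
\end{gather}
Thus $h_T(M)/M^{p-1}$ is non-decreasing and diverges as $M\to1$. We also set
\begin{gather}
\lambda_T(M)=\frac{h_T(M)}{M^{r-1}},\qquad
M_\star(T,J_0)=\max\{M\in[0,1):h_T(M)\leqslant J_0M^{r-1}\}\,.
\end{gather}

On the principal branch $\lambda_T=1/(\chi m^{r-2})$. Writing
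$\Lambda=-d\ln m^2/d\ln\chi$, differentiation gives
\begin{gather}
\frac{d\ln\lambda_T}{d\ln\chi}=\frac{r-2}{2}\Lambda-1,\qquad
(p-2)\Lambda=2-\left[1-\frac{(p-2)a^2}{p-1-a^2}\right]
\left[2-\frac{(p-2)(1-q)}{q}\right].
\label{Lam}
\end{gather}
The product of the brackets falls strictly from $2$ to $0$ along the branch, so
$\Lambda$ rises strictly from $0$ to $2/(p-2)$. There are therefore two cases.
\begin{itemize}
\item For $r<p$, $\lambda_T$ is strictly increasing on all of $(0,1)$. We write
$\Jc(T)=\lambda_T(\me)$.
\item For $r\geqslant p$, $\lambda_T$ is non-increasing up to the point
$\Ms\geqslant\me$ at which $\Lambda=2/(r-2)$, and strictly increasing beyond it.
Its minimum $\Js(T)=\lambda_T(\Ms)$ is the spinodal of \cite{gs}. For $r=p$ we
have $\Js=j(\aend)$, which equals $J_*$ for all $T\leqslant\Tm$.
\end{itemize}

Two potentials will be used. For $T>0$ and a solution of (\ref{RS}), let
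\begin{gather}
g_T(m)=-\frac T2\ln(1-q)-\frac{q-m^2}{2\chi}-\frac{\xi(1)-\xi(q)}{2T}\,.
\end{gather}
This is stationary in $q$, so $g_T'(m)=m/\chi$. The Crisanti--Sommers formula,
proved in \cite{tal,chen}, gives the free energy per spin $f(h)$ of $H-NhM$ as a
supremum over trial overlap distributions. A single atom at $q$ yields
\begin{gather}
f(h)\geqslant g_T(m)-hm
\label{CS}
\end{gather}
for every solution of (\ref{RS}), stable or not. Secondly, let
\begin{gather}
A(M,q)=\begin{cases}(2q^{p/2}-J_*M^p)/p,&M^2\leqslant q\,w(1),\\
\sqrt{\xi'(q)(q-M^2)},&q\,w(1)\leqslant M^2\leqslant q,\end{cases}
\qquad g_0(M)=-A(M,1)\,.
\end{gather}
Then $A(M,q)=q^{p/2}A(M/\sqrt q,1)$, and $g_0'=h_0$ on the whole of $[0,1)$.

\section{Dynamics}

As $N\to\infty$ the magnetization, the correlation $C$ and the response $R$ are
self-averaging. The generating functional reduces the problem to a single
Gaussian spin in the total field $h(t)$, which in the final stage is
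$J_0M(t)^{r-1}$ \cite{gs}. This standard reduction is our starting point; for
rigorous derivations in special cases see \cite{bdg,sellke,zamfir,ds}. We make
no assumption about the long-time form of its solution.

Write $\Sigma=\xi''(C)R$, with functions of kernels taken pointwise and $R(t,s)=0$
for $t<s$. The closed equations are
\begin{align}
\partial_tR(t,s)&=-z(t)R(t,s)+\int_s^t\Sigma(t,u)R(u,s)\,du,\qquad R(s,s)=1,
\label{eqR}\\
M(t)&=R(t,0)M(0)+\int_0^tR(t,u)h(u)\,du,\label{eqM}\\
C(t,s)&=K_0(t,s)+\int_0^t\!\int_0^sR(t,u)\,\xi'(C(u,v))\,R(s,v)\,dv\,du,
\label{eqC}
\end{align}
where
\[
K_0(t,s)=M(t)M(s)+(1-M(0)^2)R(t,0)R(s,0)+2\int_0^{\min(t,s)}T(u)R(t,u)R(s,u)\,du\,.
\]
Let $Y(t,s)=\int_0^tR(t,u)\xi'(C(u,s))\,du$. Then $E(t)=Y(t,t)$ is the limit of
$-H/N$. For $t\neq s$, (\ref{eqC}) gives
\begin{gather}
\partial_tC(t,s)=-z(t)C(t,s)+\int_0^t\Sigma(t,u)C(u,s)\,du+Y(s,t)+h(t)M(s)+2TR(s,t),
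\label{dC}
\end{gather}
and the constraint $C(t,t)=1$ fixes
\begin{gather}
z=T+pE+hM\,.
\label{eqz}
\end{gather}
For given $z$, (\ref{eqR})--(\ref{eqC}) form a Volterra system whose Picard
iterates are non-negative. Hence $R$, $M$ and $C$ are non-negative.

\paragraph{A bound on the energy.}
Let $\nu$ be a probability measure on a bounded interval of times, and write
$[K]=\iint K\,d\nu\,d\nu$. Put $q_\nu=[C]$, $M_\nu=\int M\,d\nu$ and
$\delta^2=[(C-q_\nu)^2]$.

\begin{lemma}\label{lemE}
For every positive, continuous, non-increasing function $y$ on $[0,1]$,
\begin{gather}
2[Y]\leqslant\int_{M_\nu^2}^{q_\nu}\frac{dc}{y(c)}
+\int_0^{q_\nu}y(c)\xi''(c)\,dc+y(0)\sqrt{\delta^2+2\delta}\,.
\label{Ybound}
\end{gather}
\end{lemma}

\begin{proof}
In operator notation define $K_{n+1}=K_0+R\,\xi'(K_n)R^{\mathsf T}$. Put
$D_0=\xi'(K_0)$ and $D_n=\xi'(K_n)-\xi'(K_{n-1})$, so that
$K_{n+1}-K_n=RD_nR^{\mathsf T}$. By induction and the Schur product theorem,
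every $K_n$ and $D_n$ is positive semidefinite. Also $0\leqslant K_n\leqslant C$
pointwise, and $K_n\to C$ locally uniformly because (\ref{eqC}) is a Volterra
equation. Hence $C-K_n$ is positive semidefinite and $Y=\sum_nRD_n$.

Let $k_n=[K_n]$ and $\gamma_n=[\xi'(K_n)]$, with $k_{-1}=\gamma_{-1}=0$. The
Cauchy--Schwarz inequality for the form $D_n$ gives
\begin{gather}
2[RD_n]\leqslant2\sqrt{(k_{n+1}-k_n)(\gamma_n-\gamma_{n-1})}
\leqslant\frac{k_{n+1}-k_n}{y(k_n)}+y(k_n)(\gamma_n-\gamma_{n-1})\,.
\label{step}
\end{gather}
The $k_n$ increase from $k_0\geqslant M_\nu^2$ to $q_\nu$, so the first terms on
the right sum to at most the first integral in (\ref{Ybound}).

Next view the kernels as operators on $L^2(\nu)$, and let $P$ project out the
constants. Since $0\preceq PK_nP\preceq PCP$, the Hilbert--Schmidt norm of $PK_nP$
is at most $\delta$. Positivity of $K_n$ then gives
$\|PK_n\mathbf 1\|^2\leqslant\delta k_n\leqslant\delta$. Therefore
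$[(K_n-k_n)^2]\leqslant\delta^2+2\delta$. As $\xi''\leqslant1$ on $[0,1]$,
\[
\gamma_n\leqslant\xi'(k_n)+\sqrt{\delta^2+2\delta}\,.
\]
Summation by parts shows that the last terms of (\ref{step}) add up to a
combination of the $\gamma_n$ and their limit, with non-negative weights of total
$y(k_0)$. Their sum is thus at most
$\sum_ny(k_n)(\xi'(k_n)-\xi'(k_{n-1}))+y(0)\sqrt{\delta^2+2\delta}$. Monotonicity
of $y$ bounds this series by the second integral.
\end{proof}

For $0<M^2<q$ take $y(c)=\max(c,M^2/w(1))^{-(p-2)/2}$ if $M^2\leqslant q\,w(1)$,
and $y=\sqrt{(q-M^2)/\xi'(q)}$ otherwise. At $(M_\nu,q_\nu)=(M,q)$ the two
integrals then sum to $2A(M,q)$. A point mass $\nu$ has $\delta=0$ and $q_\nu=1$,
so for every history
\begin{gather}
E(t)\leqslant A(M(t),1)\leqslant2/p\,,
\label{ALG}
\end{gather}
the cases $M=0,1$ following by a limit in $y$. This special case is the
algorithmic threshold of \cite{subag,hs}, here at fixed magnetization.

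\paragraph{The free energy.}
Consider a stage with no applied field. At finite $N$ let $\rho_t$ be the density
of $\phi(t)$, given the disorder, relative to the uniform probability measure.
Let $\F(t)$ be the disorder average of
$N^{-1}\langle\mathcal H+T\ln\rho_t\rangle$, where the second term is absent at
$T=0$. With $v=-\nabla(\mathcal H+T\ln\rho_t)$, the Fokker--Planck equation gives
$\dot\F=-\langle|v|^2\rangle/N$, and
$d\langle O\rangle/dt=\langle v\cdot\nabla O\rangle$ for any observable $O$. We
shall use the standard bound $\sup|\nabla\mathcal H|^2=O(N)$ \cite{hs}.

After unit time in the stage, $\F$ is bounded uniformly in $N$. This is clear for
$T=0$. For $T>0$, Girsanov's formula bounds the relative entropy with respect to
free diffusion by $\int\langle|\nabla\mathcal H|^2\rangle\,dt/4T=O(N)$, and the
free heat kernel at unit time is $e^{O(N)}$. Since $\F$ is monotone, we may let
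$N\to\infty$ along a subsequence on which it converges, and we keep the same
symbol for the limit. It satisfies
\begin{gather}
\F(t)\geqslant g(M(t))-J_0M(t)^r/r\qquad\text{for $g=g_0$ and for $g=g_T$}.
\label{Fbound}
\end{gather}
For $g_0$ this follows from (\ref{ALG}) and $\langle\ln\rho_t\rangle\geqslant0$.
For $g_T$ it follows from the Gibbs variational principle and (\ref{CS}) with
$m=M(t)$, whenever such a solution of (\ref{RS}) exists.

We also use the identity of Cugliandolo, Dean and Kurchan \cite{cdk},
\[
\partial_sC(t,s)-TR(t,s)=N^{-1}\langle\phi(t)\cdot v(s)\rangle\qquad(s<t).
\]
Together with the formula for $d\langle O\rangle/dt$ and the Cauchy--Schwarz
inequality, it gives
\begin{gather}
|M(t)-M(s)|+|E(t)-E(s)|+\Big|1-C(t,s)-T\!\int_s^t\!R(t,u)\,du\Big|
\leqslant\mathrm{const}\,\sqrt{(t-s)(\F(s)-\F(t))}\,.
\label{FDT}
\end{gather}
In the final stage $\F$ converges, so the right side vanishes at late times for
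bounded $t-s$.

\paragraph{Long-time limits.}
Along a sequence $t_n\to\infty$ define, when the limits exist,
\begin{gather}
\Eag=\lim_{\ell\to\infty}\lim_{n\to\infty}
\int_0^{t_n-\ell}\xi'(C(t_n,u))R(t_n,u)\,du\geqslant0\,.
\end{gather}
We call the limit \emph{glassy} if $\Eag>0$, that is, if part of the energy is
carried by the response at diverging time lags.

\begin{lemma}\label{lemL}
For any history, every sequence $t_n\to\infty$ has a subsequence along which
$M(t_n)\to M$, $h(t_n)\to h$, and $\Eag$ exists. If $M>0$, then
\begin{gather}
h\geqslant h_T(M)\quad\text{and}\quad h\geqslant h_0(M)\,.
\label{env}
\end{gather}
If in addition $\Eag=0$, then $(M,h)$ is a stable solution of (\ref{RS}).
\end{lemma}

\begin{proof}
\emph{Step 1: bounded time lags.} Choose a subsequence on which $M$ and $E$
converge. By (\ref{FDT}) and (\ref{eqz}), $M$, $E$, $h$ and $z$ tend to constants
on every bounded window about $t_n$. Since $z\geqslant0$ and $C\leqslant1$,
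$R(t,s)$ is bounded by $I_1(2\tau)/\tau$ with $\tau=t-s$, the solution of
$R'=R*R$. So (\ref{FDT}) and $|C(t,s)-C(t',s)|^2\leqslant2-2C(t,t')$ make $C$
equicontinuous. On a further subsequence $C$ converges on all windows, and then so
does $R$, by (\ref{eqR}).

The limit obeys (\ref{eqR}) with constant $z$ and
$C(t,s)=1-T\int_s^tR(t,u)\,du$. This Volterra system has a unique solution, which
therefore depends only on $\tau$. The integral $\chi=\int_0^\infty R\,d\tau$ is
finite: for $T>0$ because $C\geqslant0$, and for $T=0$ because $C=1$ and $E$ is
bounded. Hence $C(\tau)$ falls to $q=1-T\chi$. Integrating (\ref{eqR}) gives
\begin{gather}
z=1/\chi+\sigma,\qquad\sigma=\int_0^\infty\xi''(C)R\,d\tau\,.
\label{zlim}
\end{gather}
The Laplace transform of (\ref{eqR}) gives, for $\omega>0$,
\[
1/\hat R(\omega)-1/\chi=\omega+\sigma-\hat\Sigma(\omega)
\geqslant\xi''(q)\,(\chi-\hat R(\omega))\,.
\]
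Dividing by $\chi-\hat R(\omega)$ and letting $\omega\to0$, we find
$a=\chi\sqrt{\xi''(q)}\leqslant1$.

\emph{Step 2: the radial equation.} We have
$E=\int_0^\infty\xi'(C)R\,d\tau+\Eag$. Since $p\xi'-\xi''$ is the derivative of
$-(1-c)\xi'(c)$, and $C'=-TR$,
\[
\int_0^\infty\big(p\xi'(C)-\xi''(C)\big)R\,d\tau=\chi\xi'(q)\,.
\]
At $T=0$ the same identity is immediate. Comparing (\ref{eqz}) with (\ref{zlim})
now gives
\begin{gather}
q/\chi=\chi\xi'(q)+p\Eag+hM\,.
\label{rad}
\end{gather}
Dropping non-negative terms from (\ref{eqM}) and (\ref{eqC}), and using
$C\geqslant q$ on windows, we also have
\begin{gather}
h\chi\leqslant M,\qquad M^2+\chi^2\xi'(q)\leqslant q\,.
\label{pos}
\end{gather}
If $\Eag=0$ and $M>0$, (\ref{rad}) forces equality in both. This proves the last
assertion of the lemma.

\emph{Step 3: the memory term.} Let $\nu$ be uniform on $[t_n,t_n+L]$, and put
$\bar Y=\limsup_L\limsup_n[Y]$. Average (\ref{dC}) over $t$ and $s$ with this
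measure, and split the memory integral at $u=t-\ell$. Let $n$, $L$ and $\ell$ tend
to infinity in that order. The left side and the last term vanish, and the recent
part of the memory integral tends to $q\sigma$. In the remote part use the
arithmetic--geometric mean inequality,
\[
\xi''(C(t,u))\,C(u,s)\leqslant(p-2)\,\xi'(C(t,u))+\xi'(C(u,s))\,.
\]
The first term on the right contributes $(p-2)\Eag$. The second contributes $[Y]$
less its recent part, and that part tends to $\chi\xi'(q)$. Thus
\[
zq\leqslant q\sigma+(p-2)\Eag+2\bar Y-\chi\xi'(q)+hM\,.
\]
By (\ref{zlim}) and (\ref{rad}) this says $\Eag+\chi\xi'(q)\leqslant\bar Y$. In the
same limit $q_\nu\to q$, $M_\nu\to M$ and $\delta\to0$, so Lemma~\ref{lemE} gives
$\bar Y\leqslant A(M,q)$. Substituting in (\ref{rad}),
\begin{gather}
hM\geqslant q^{p/2}\,\Phi(M/\sqrt q),\qquad\Phi(x)=a+1/a-pA(x,1)\,.
\end{gather}

\emph{Step 4: optimization.} By (\ref{pos}), $M/\sqrt q\leqslant x_a=\sqrt{w(a)}$.
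Since $a\leqslant1$, we have $A(x_a,1)=a/(p-1)$, and so
$\Phi(x_a)=w(a)/a=j(a)x_a^p$. Also $h_0(x_a)=j(a)x_a^{p-1}$ and $h_0(x)/x^{p-1}$ is
non-decreasing. Hence $\Phi'(x)=p\,h_0(x)\leqslant p\,j(a)x^{p-1}$ for
$x\leqslant x_a$. Integrating down from $x_a$ gives $\Phi(x)\geqslant j(a)x^p$, so
\[
h\geqslant j(a)M^{p-1}.
\]
The point of the principal branch with this value of $a$ has overlap at least $q$,
and hence magnetization at least $M$. Monotonicity of $h_T(M)/M^{p-1}$ now gives
the first bound in (\ref{env}). The second follows in the same way from
$M\leqslant x_a$.
\end{proof}

Since $h=J_0M^{r-1}$ in the final stage, Lemma~\ref{lemL} shows that for all $r$
\begin{gather}
M^+\leqslant M_\star(T,J_0)\quad\text{and}\quad M^+\leqslant M_\star(0,J_0)\,.
\label{upper}
\end{gather}

\paragraph{Trapping the magnetization.}
The upper bound (\ref{upper}) limits the work done when the coupling is lowered.
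We use this to obtain a lower bound. Let $\theta$ be either $T$ or $0$, and write
\[
V_\lambda(M)=g_\theta(M)-\lambda M^r/r,\qquad\mu(\lambda)=M_\star(\theta,\lambda)\,.
\]
Let $0<M_1<\mu(J_0)$. Suppose that $g_\theta'(M)/M^{r-1}$ is strictly increasing on
$[M_1,1)$, and equals $\lambda$ at $\mu(\lambda)$ for each $\lambda\geqslant J_0$.
Then $\mu(\lambda)$ minimizes $V_\lambda$ on this interval, and the barrier
$B=V_{J_0}(M_1)-V_{J_0}(\mu(J_0))$ is positive.

\begin{lemma}\label{lemT}
Take $\lambda_1>J_0$ and $M(0)=\mu(\lambda_1)$, and put
$X_0=-\frac T2\ln(1-M(0)^2)-g_\theta(M(0))$. If $X_0<X\leqslant B$, there is a
history at constant temperature $T$ in which $M(t)>M_1$ at all times, and
$\F(t)<V_{J_0}(\mu(J_0))+X$ in the final stage.
\end{lemma}

\begin{proof}
Start from the tilted uniform measure, and lower the coupling $\lambda$ from
$\lambda_1$ to $J_0$ in equal steps of size $\epsilon$. Before each step wait until
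$M^r\leqslant\mu(\lambda)^r+\epsilon$. By (\ref{upper}) this takes a finite time.

The excess $\F-V_\lambda(\mu(\lambda))$ starts at $X_0$ and does not increase between
steps. A step raises $\F$ by $\epsilon M^r/r$. It raises $V_\lambda(\mu(\lambda))$,
whose derivative in $\lambda$ is $-\mu(\lambda)^r/r$, by at least
$\epsilon\mu(\lambda-\epsilon)^r/r$. The increments telescope, so the excess never
exceeds $X_0+\epsilon(1+\lambda_1)/r$. For small $\epsilon$ this is less than $X$.

If $M(t)$ reached $M_1$, then by (\ref{Fbound}) the excess would be at least
$V_\lambda(M_1)-V_\lambda(\mu(J_0))\geqslant B$. This is impossible, and $M(t)$ is
continuous.
\end{proof}

For $\theta=T$ the definitions give $X_0\leqslant\chi$, where $\chi$ is the principal
susceptibility at $M(0)$. So $X_0\to0$ as $\lambda_1\to\infty$, and the lemma applies
to any positive barrier.

\section{Results and interpretation}

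We first take the case in which \cite{gs} found no glassy ferromagnet.

\begin{theorem}\label{thm1}
Let $r\geqslant p$ and $T\geqslant0$. If $J_0<\Js(T)$, then $M(t)\to0$ for every
history. If $J_0>\Js(T)$, then $M^-=M^+=M_\star$, the magnetization of the RS
ferromagnet. In the latter case, at $T=0$, the aligned start $\phi_i=1$ gives
$M(t)\to M_\star$ with no preparation.
\end{theorem}

\begin{proof}
Below $\Js$ we have $M_\star=0$, and (\ref{upper}) applies. Above $\Js$, use
Lemma~\ref{lemT} with $\theta=T$ and any $M_1\in(\Ms,M_\star)$. This gives
$M^-\geqslant M_1$, and $M_1$ may be taken arbitrarily close to $M_\star$.

For the aligned start at $T=0$, suppose that $M$ first reaches some value in
$(\Ms,M_\star)$ at time $t$. Equations (\ref{eqR}), (\ref{eqM}) and (\ref{eqz}) give
\[
\dot M=h(1-M^2)-ME+\int_0^t\Sigma(t,u)\big(M(u)-C(t,u)M(t)\big)du\,.
\]
The integral is non-negative. Since $M\geqslant\me$, (\ref{ALG}) gives
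$ME\leqslant(1-M^2)h_0(M)$. Hence $\dot M\geqslant(1-M^2)(h-h_0(M))>0$, a
contradiction. So $M(t)\geqslant M_\star$ at all times, and (\ref{upper}) completes
the proof.
\end{proof}

Below the spinodal, therefore, no form of aging or memory can preserve any
magnetization. For $r<p$ the outcome is the opposite. Put
\begin{gather}
\Mg=(J_0/J_*)^{1/(p-r)},
\end{gather}
which equals $M_\star(0,J_0)$ for $J_0\leqslant\Jc(0)=(\frac{p-1}{p-2})^{(r-2)/2}$.

\begin{theorem}\label{thm2}
Let $r<p$.
\begin{itemize}
\item[(a)] If $T\geqslant0$ and $J_0>\Jc(T)$, then $M^-=M^+=M_\star$, the RS value.
\item[(b)] If $T=0$ and $0<J_0\leqslant\Jc(0)$, then $M^-=M^+=\Mg$.
\item[(c)] For the couplings in (b), $M^+\leqslant\Mg$ at every $T$, and $M^-\to\Mg$
as $T\to0$. Moreover $M^->0$ whenever $0<T<1/\sqrt{p-1}$ and
\begin{gather}
T\ln(e/T)<\left(\frac1r-\frac1p\right)J_*\left(\frac{J_0}{J_*}\right)^{p/(p-r)}.
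\label{lowT}
\end{gather}
\item[(d)] There is a history all of whose long-time limits are magnetized and glassy
if $0<J_0<\Jc(0)$ and $T\geqslant0$ is small enough. There is also one for each
$T<\Tm$ if $J_0$ is below $\Jc(T)$ and close enough to it.
\end{itemize}
\end{theorem}

\begin{proof}
All the upper bounds are (\ref{upper}). For (a), use Lemma~\ref{lemT} with $\theta=T$
and $M_1\uparrow M_\star$. For (b), use it with $\theta=0$ and $M_1\uparrow\Mg$. This
is allowed because $g_0'/M^{r-1}=\lambda_0$ is strictly increasing on all of $(0,1)$.

For (c), take $\theta=0$ and $1-M(0)^2=T^2$. Then $M(0)>\sqrt{w(1)}$, so
$\lambda_1>\Jc(0)$, and $X_0\leqslant T\ln(e/T)$. As $T\to0$ this falls below the
barrier for any fixed $M_1<\Mg$. As $M_1\to0$ the barrier tends to
$J_0\Mg^r/r-J_*\Mg^p/p$, which is the right side of (\ref{lowT}).

For (d), Lemma~\ref{lemL} shows that any limit whose magnetization lies in the gap
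$(m_-,\me)$ is glassy. If $0<J_0<\Jc(0)$, then $\Mg$ lies inside the gap for small
$T$, and the histories just constructed keep $M$ arbitrarily close to $\Mg$ at late
times. This proves the first statement.

Now let $0<T<\Tm$. By (\ref{Lam}) the RS branch continues a little below $\me$, to
some $M_1>m_-$, with $g_T'/M^{r-1}$ still strictly increasing in $M$. The bound
(\ref{Fbound}) remains valid there. Use Lemma~\ref{lemT} to reach the coupling
$\Jc(T)$ with $X=B/2$, and then lower the coupling by less than $rB/2$. This raises
$\F$ by less than $B/2$ and does not lower $V_\lambda(M_1)$, so $M(t)$ still cannot
reach $M_1$. Every limit then has $M_1\leqslant M\leqslant M_\star<\me$, which is in
the gap.
\end{proof}

We may compare this with the aging ansatz. At $T=0$ the marginal one-step equations
of \cite{gs} reduce to $q_1=1$, $M^2\leqslant q_0$ and
\begin{gather}
\frac hM=\frac{\xi'(1)-\xi'(q_0)}{1-q_0}\geqslant\frac1{p-1}\,.
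\label{ansatz}
\end{gather}
For $2\leqslant r<p$ they therefore have no magnetized solution when $J_0<1/(p-1)$,
whereas Theorem~\ref{thm2} gives a permanent magnetization at every $J_0>0$. By
(\ref{lowT}) the true boundary tends to $J_0=0$ at least as fast as
$(T\ln(1/T))^{1-r/p}$.

Take for example $p=4$ and $r=3$, the case illustrated in \cite{gs}. Here
(\ref{ansatz}) requires $J_0\geqslant(1+q_0+q_0^2)/(3\sqrt{q_0})>2/3$. The exact
remanence is $2J_0/3$ throughout $0<J_0\leqslant\sqrt{3/2}$, and so has already
reached $4/9$ at $J_0=2/3$. For $r=1$ the coupling is an applied field $h$, and the
theorem shows hysteresis. On slowly lowering the field at $T=0$, the magnetization
follows $(h/J_*)^{1/(p-1)}$, while the aging solution of \cite{chs} is at most linear
in $h$.

The special role of $r=p$ can be read from (\ref{ALG}). At magnetization
$M\leqslant\sqrt{w(1)}$, no history can take the energy per spin below
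\begin{gather}
-\frac2p+\frac{J_*}{p}M^p-\frac{J_0}{r}M^r.
\end{gather}
The cost of magnetization is thus of order $M^p$, where a finite susceptibility would
make it quadratic. For $r<p$ the ferromagnetic term always wins at small $M$. It
creates a well below the threshold energy $-2/p$, from which gradient flow cannot
escape. For $r>p$ there is no such well. For $r=p$ the curve is flat at $J_0=J_*$,
and this degeneracy lies behind the vertical spinodal.

\section{Conclusions}

We have determined the remanent magnetization of the spherical $p$-spin glass with an
$r$-spin ferromagnetic interaction, without an aging ansatz. The result is exact at
all temperatures for $r\geqslant p$, apart from the spinodal line itself. For $r<p$
it is exact at $T=0$, and at all temperatures for $J_0>\Jc(T)$. The distinction drawn
in \cite{gs} between the two cases becomes stronger. For $r\geqslant p$ ferromagnetism
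needs a finite coupling, exactly that of the RS spinodal. For $r<p$ any positive
coupling sustains a glassy ferromagnet at low enough temperature.

Three questions remain open. For $r<p$, $T>0$ and $J_0<\Jc(T)$ our bounds meet only as
$T\to0$. The glassy states which we construct need slow preparation, and the ansatz of
\cite{gs} may still be relevant to a sudden quench. Finally, for $r\geqslant p$ above
the spinodal we have not excluded aging states whose magnetization is smaller than
$M_\star$.

\end{document}
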